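\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title{Free Fall and Blow-up in the Viscous\\ Rayleigh--Taylor Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fully nonlinear stage of the Rayleigh--Taylor (RT) instability for a viscous incompressible layer that hangs from a no-slip ceiling and has a free lower surface without surface tension, in two and three dimensions. We allow every disturbance of negative energy, in particular every non-flat layer released from rest. No smallness, symmetry or graph condition is imposed. For the Navier--Stokes equations we prove that a positive mass of liquid goes into free fall, whatever the viscosity, unless the solution breaks down in finite time or its velocity gradient grows like a power of time. Almost every particle then has depth either $(1+o(1))gt^2/2$ or $o(t^2)$, and a vanishing fraction of the released energy is dissipated. For the Stokes equations we prove, with no further hypothesis, that every non-flat solution has a finite lifespan, even in the class of weak solutions. Both results rest on a virtual displacement whose estimates do not depend on the shape of the liquid.
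\end{abstract}

\section{Introduction}\label{sec:intro}

A flat coat of liquid on the underside of a ceiling is in equilibrium, but any bulge lowers its center of mass and draws more liquid after it. This is the Rayleigh--Taylor (RT) instability \cite{Ray,Tay} at Atwood number one. The expected evolution has two stages. Small disturbances first grow exponentially. They then form spikes, which fall freely and reach the depth $gt^2/2$, see \cite{CW,DJC,ST}.

The first stage is well understood. Nonlinear instability was proved by Hwang--Guo \cite{HG} for inhomogeneous ideal fluids, and by Pr\"uss--Simonett \cite{PS} and Wang--Tice \cite{WT} for viscous fluids with an interface. Jiang--Jiang--Zhan \cite{JJZ} obtained instability in $L^1$ for an abstract problem that covers pure viscous, viscoelastic and magnetohydrodynamic fluids. These works produce particular small solutions and follow them up to an escape time, at which the amplitude is still a small constant. They leave open what a general disturbance does, and whether viscosity slows or stops the growth afterwards.

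In this article we address these two questions for a pure viscous liquid above a passive atmosphere. The free-surface RT problem reads as follows:
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
u_t+u\cdot\nabla u=\dv(S-p\,\Id)+ge &\mbox{ in }\Omega(t),\\[1mm]
\dv u=0,\quad S=\mu(\nabla u+\nabla u^{\mathrm T}) &\mbox{ in }\Omega(t),\\[1mm]
(S-p\,\Id)n=0,\quad V_n=u\cdot n &\mbox{ on }\Gamma(t),\\[1mm]
u=0 &\mbox{ on }\Sigma.
\end{array}\right.
\end{equation}
The notations have the following meaning.

(1) Domains: the dimension is $d=2$ or $3$, and $\mathbb T$ is a flat torus of dimension $d-1$. We write $x=(x_\h,z)\in\mathcal C:=\mathbb T\times\mathbb R$, where $z$ is the \emph{depth} below the ceiling $\Sigma:=\mathbb T\times\{0\}$. The unit vector $e:=e_d$ points downwards. The liquid fills a smooth bounded open set $\Omega(t)\subset\mathbb T\times(0,\infty)$, whose boundary is the disjoint union of $\Sigma$ and the free surface $\Gamma(t)$. The latter has outer normal $n$ and normal velocity $V_n$.

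(2) Unknowns: $u$ is the velocity, $w:=u\cdot e$, and $p$ is the pressure relative to the atmosphere. We put $D_t:=\partial_t+u\cdot\nabla$ and denote the acceleration by $a:=D_tu$. A solution on $[0,T)$, $0<T\leqslant\infty$, is called \emph{classical} if $u$ and $p$ are smooth up to the boundary and the flow of $u$ is a smooth family of diffeomorphisms $X(\cdot,t):\overline{\Omega(0)}\to\overline{\Omega(t)}$. See \cite{Bea} for the local theory, which we do not use.

(3) Parameters: $\mu>0$ is the viscosity. We choose units in which the density, the gravitational constant $g$ and the measure of $\mathbb T$ are all equal to $1$. The conserved volume $l:=|\Omega(t)|$ is then the mean thickness of the layer. The RT equilibrium is $\Omega_*:=\mathbb T\times(0,l)$, $u=0$, $p=z-l$.

(4) Energy functionals:
\begin{align*}
&P(t):=\int_{\Omega(t)}z\dd x-\frac{l^2}{2}=\int_{\Omega(t)\triangle\Omega_*}|z-l|\dd x,\qquad K(t):=\frac12\int_{\Omega(t)}|u|^2\dd x,\\
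&E(t):=K(t)-P(t),\qquad R(t):=1+\int_0^tP(s)\dd s,\qquad h(t):=\sup_{\Omega(t)}z.
\end{align*}
Thus $P$ is the released potential energy and $h$ is the depth of the lowest spike. If $\Gamma$ is a graph $z=\eta(x_\h)$, then $P=\|\eta-l\|_{L^2(\mathbb T)}^2/2$.

(5) Simplified notations: $\int:=\int_{\Omega(t)}\dd x$, $\|\cdot\|_{L^q}:=\|\cdot\|_{L^q(\Omega(t))}$ and $\|\cdot\|:=\|\cdot\|_{L^2}$. The horizontal mean of a function $f$ on $\mathcal C$ is $\bar f(z)$. The letter $c$ denotes positive constants that depend only on $\mathbb T$ and $l$. The constants $C$, and those implied by $\lesssim$, may also depend on $\mu$, on the initial data, and on the numbers $A$, $\gamma$ in \eqref{H} when that condition is assumed. No constant depends on $t$ or $T$.

Our first main result is the free-fall law.

\begin{thm}\label{thm:fall}
Let $(\Omega,u,p)$ be a classical solution of \eqref{NS} on $[0,T)$ with $E(0)<0$. Assume that, for some $A>0$ and $\gamma\in[0,1/12)$,
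\begin{equation}\label{H}
\int_0^t\|\nabla u\|_{L^4}^4\dd s\leqslant A\,R(t)^{1+\gamma}\quad\mbox{for all }t\in[0,T).
\end{equation}
\begin{enumerate}
\item[(1)] For all $t\in[0,T)$,
\begin{equation}\label{quad}
C^{-1}(1+t)^2\leqslant P(t)\leqslant C(1+t)^2,\qquad h(t)\geqslant C^{-1}(1+t)^2 .
\end{equation}
\item[(2)] If $T=\infty$, then there is a set $\mathcal F\subset\Omega(0)$ with $|\mathcal F|>0$ such that, as $t\to\infty$,
\begin{align}
&\frac{X(\cdot,t)\cdot e}{t^2/2}\to\mathbf 1_{\mathcal F}\quad\mbox{almost everywhere and in }L^2(\Omega(0)),\label{fall1}\\
&\frac{u(X(\cdot,t),t)}{t}\to\mathbf 1_{\mathcal F}\,e\quad\mbox{in }L^2(\Omega(0)),\label{fall2}\\
&\frac{P(t)}{t^2/2}\to|\mathcal F|,\qquad\frac{K(t)}{P(t)}\to1 .\label{fall3}
\end{align}
In particular, $\liminf_{t\to\infty}h(t)/t^2\geqslant1/2$.
\end{enumerate}
\end{thm}

\begin{rem}
The condition $E(0)<0$ holds for every non-flat layer released from rest, however small the disturbance. Since $E$ is non-increasing, a solution that is smooth only for $t>0$ is covered by shifting the initial time.
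\end{rem}

\begin{rem}\label{rem:H}
We shall see that $R(t)\geqslant1+|E(0)|t$. Hence \eqref{H} holds whenever $\|\nabla u\|_{L^4}\lesssim(1+t)^{1/50}$, and in particular whenever the velocity gradient is bounded. It places no restriction on the slope, curvature or area of the free surface, or on how closely the surface approaches itself. We have not been able to remove \eqref{H}. Nor do we prove that a connected non-flat layer can evolve smoothly for all time; viscous free surfaces can touch themselves in finite time \cite{CCFGG}.
\end{rem}

\begin{rem}
The mass $|\mathcal F|$ can be any number in $(0,l)$, as a flat layer at rest above a detached, rigidly falling drop shows. The restriction to a passive atmosphere is essential to our argument. With two incompressible fluids, a flat heavy layer lying between two light layers is a steady state of negative energy.
\end{rem}

Next we consider creeping flow, that is, \eqref{NS} with the left-hand side of the first equation replaced by $0$. We call this the Stokes RT problem. Here no condition like \eqref{H} is needed, and the solution may be very weak.

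\begin{definition}\label{def:weak}
A \emph{weak solution} of the Stokes RT problem on $[0,T)$ is a family of measurable sets $\Omega(t)\subset\mathbb T\times(0,\infty)$ with $|\Omega(t)|=l$ and $P(t)<\infty$, together with fields $p(t),S(t)\in L^2(\Omega(t))$, such that for almost every $t$
\begin{equation}\label{balance}
\int(S-p\,\Id):\nabla\xi=\int\xi\cdot e\quad\mbox{for all }\xi\in C_0^\infty(\mathbb T\times(0,\infty);\mathbb R^d),
\end{equation}
the function $t\mapsto\|S(t)\|$ is measurable, and
\begin{equation}\label{enineq}
P(t)\geqslant P(0)+\frac1{2\mu}\int_0^t\|S\|^2\dd s\quad\mbox{for all }t\in[0,T).
\end{equation}
\end{definition}

Only the mass, the balance of forces and the energy inequality are retained. Classical solutions are weak solutions, and self-contact, cusps and changes of topology are allowed.

\begin{thm}\label{thm:stokes}
Every weak solution of the Stokes RT problem on $[0,T)$ with $P(0)>0$ satisfies
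\begin{equation}\label{life}
T\leqslant c\mu\min\left\{P(0)^{-1/2},\,P(0)^{-1}\right\}.
\end{equation}
\end{thm}

Our last theorem is what remains of Theorem \ref{thm:fall} without \eqref{H}. The liquid never comes to rest, and on average its speed exceeds a bound that does not involve the viscosity.

\begin{thm}\label{thm:speed}
For every classical solution of \eqref{NS} on $[0,T)$ with $E(0)<0$,
\begin{equation}\label{speed}
\int_0^{2t}\|u\|_{L^4}^2\dd s\geqslant c\int_0^tP\dd s\geqslant c\,|E(0)|\,t\quad\mbox{for }C\leqslant t<T/2 .
\end{equation}
\end{thm}

The proof of Theorem \ref{thm:fall} is a virial argument, closed by the concavity method of Levine \cite{Lev}. For ideal fluids with a free boundary, virial arguments were used by Sideris \cite{Sid} and Alazard--Zuily \cite{AZ}. In the viscous problem the difficulty is that $\Omega(t)$ degenerates, so that no Korn, trace or elliptic estimate holds on it with a uniform constant. We proceed in four steps.

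First, we construct a virtual displacement $\xi$ that preserves the volume of the liquid and expands the void. Its oscillating part is essentially the Newtonian field of the liquid. Since a body exerts no net force on itself, gravity does almost exactly the work $P$ on $\xi$, while the pressure does none. All estimates are made on the fixed cylinder $\mathcal C$, see Proposition \ref{pro:xi}. This already gives Theorem \ref{thm:stokes}.

Second, we test the momentum equation with $\nabla\Phi(u)$ for a suitable function $\Phi$. This field is divergence free wherever the motion is rigid. We thus bound the mass of moving liquid by means of the dissipation, without Korn's inequality, see Lemma \ref{lem:moving}.

Third, we combine the two test fields into a differential inequality for the transport distance between the mean density profile and the flat one. It forces the growth \eqref{quad}.

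Finally, in similarity variables the depth of each particle is driven to a zero of a double-well function. The two zeros correspond to rest and to free fall.

In Section \ref{sec:app} we draw two corollaries and compare them with earlier work. Section \ref{sec:xi} contains the construction of $\xi$ and the proof of Theorem \ref{thm:stokes}. Sections \ref{sec:energy} and \ref{sec:virial} provide the energy estimates, the virial inequality and the proof of Theorem \ref{thm:speed}. Theorem \ref{thm:fall} is proved in Section \ref{sec:proof}.

\section{Applications}\label{sec:app}

\subsection{Liquids with inertia}

The free fall of RT spikes was derived asymptotically for ideal liquids by Clavin--Williams \cite{CW} and computed by Duchemin--Josserand--Clavin \cite{DJC}. Stokes--Tuck \cite{ST} observed it numerically for a hanging viscous drop.

Several rigorous results go beyond small amplitude. For irrotational ideal flow bounded by a graph, Alazard--Zuily \cite{AZ} proved polynomial growth of a product of the amplitude and the maximal slope, and Yang \cite{Yan} treated two ideal fluids. For two-dimensional two-phase Stokes flow with symmetries, Gancedo--Granero-Belinch\'on--Hu--Salguero--Yao \cite{GGHSY} showed that the sum of the length and the maximal curvature of the interface exceeds $t^{1/17-\varepsilon}$ along a sequence of times. Like Kiselev--Park--Yao \cite{KPY}, they bound the dissipation from below by geometric quantities, and \eqref{static} below is an inequality of this kind. The scale $gt^2$ appears in the upper bounds of Kalinin--Menon--Wu \cite{KMW}. It is attained by the special weak solutions of the Euler equations constructed by Gebhard--Kolumb\'an--Sz\'ekelyhidi \cite{GKS}. We know of no earlier lower bound of this order for general data in a viscous RT problem.

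Theorem \ref{thm:fall} and Remark \ref{rem:H} give the following alternative, in which only the sign of the initial energy is assumed.

\begin{cor}\label{cor:tri}
Every maximal classical solution of \eqref{NS} with $E(0)<0$ has at least one of the following properties:
\begin{enumerate}
\item[(1)] its lifespan is finite;
\item[(2)] $\limsup_{t\to\infty}t^{-1/50}\|\nabla u(t)\|_{L^4}=\infty$;
\item[(3)] a positive mass of liquid falls freely, in the sense of \eqref{fall1}--\eqref{fall3}.
\end{enumerate}
In particular, no global solution of negative energy has a velocity bounded in $W^{1,4}(\Omega(t))$.
\end{cor}

Indeed, if (1) and (2) fail, then \eqref{H} holds with $\gamma=2/25<1/12$. Thus the instability cannot saturate in a steady, periodic or otherwise uniformly regular motion.

\subsection{Creeping flows}

Slender and long-wave models predict that a hanging liquid without inertia extends to infinity in finite time. This was found by Wilson \cite{Wil} for a drop. Canright--Morris \cite{CM} found it for the RT instability of a film under a shear-free ceiling, with a peak thickness proportional to $1/(T-t)$. Theorem \ref{thm:stokes} shows that the full Stokes problem has a finite lifespan too, for all non-flat data.

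\begin{cor}\label{cor:stokes}
The equilibrium $\Omega_*$ is the only global classical solution of the Stokes RT problem. A solution whose initial surface is a non-flat graph $z=\eta^0(x_\h)$ has lifespan at most $c\mu/\|\eta^0-l\|_{L^2(\mathbb T)}$. Every classical solution on $[0,T)$ obeys the universal bound $P(t)\leqslant c\mu/(T-t)$.
\end{cor}

The last assertion is \eqref{life} with $t$ as the initial time. We do not determine the type of the first singularity. Whatever it is, no continuation in the sense of Definition \ref{def:weak} lasts beyond the time in \eqref{life}.

\section{Construction of a virtual displacement}\label{sec:xi}

In this section $\Omega\subset\mathbb T\times(0,\infty)$ is any measurable set with $|\Omega|=l$ and $P<\infty$. Let $\chi$ be its indicator function on $\mathcal C$. We define
\begin{equation}\label{defs}
\rho:=\bar\chi,\qquad f:=\chi-\rho,\qquad\zeta(z):=\int_0^z(1-\rho)\dd z',\qquad V:=\int_0^\infty\rho(1-\rho)\dd z .
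\end{equation}
For $z>0$, $\zeta(z)$ is the volume of void between the ceiling and the depth $z$. Since $\chi$ takes only the values $0$ and $1$,
\begin{equation}\label{fnorm}
\|f(\cdot,z)\|_{L^2(\mathbb T)}^2=\rho(1-\rho),\qquad\|f(\cdot,z)\|_{L^1(\mathbb T)}=2\rho(1-\rho).
\end{equation}

\begin{lem}\label{lem:profile}
We have
\begin{equation}\label{profile}
\int_\Omega\zeta\dd x=P,\qquad V\leqslant\min\{l,\sqrt{2P}\},\qquad\int_0^{l/2}\rho(1-\rho)\dd z\leqslant\frac{2P}{l}.
\end{equation}
\end{lem}
\begin{proof}
We have $\zeta=z-\int_0^z\rho\dd z'$ and $\int_0^\infty\rho(z)\int_0^z\rho\dd z'\dd z=l^2/2$, which gives the identity. The bound $V\leqslant l$ is clear. Moreover,
\[
\int_0^\infty|z-l|\,\rho(1-\rho)\dd z\leqslant\int_0^\infty|z-l|\,|\rho-\mathbf 1_{(0,l)}|\dd z=P .
\]
This gives the last estimate. Since $\rho(1-\rho)\leqslant1/4$, it also gives $V\leqslant\lambda/2+P/\lambda$ for every $\lambda>0$, whence $V\leqslant\sqrt{2P}$.
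\end{proof}

Next we construct a right inverse of the divergence. It has the usual properties of a Bogovskii operator \cite{Bog}. The additional property \eqref{work} says that gravity does little work on it.

\begin{lem}\label{lem:B}
There is a linear operator $B$, depending only on $\mathbb T$ and $l$, and defined for $F\in H^{-1}(\mathcal C)$ with $\bar F=0$, such that
\begin{equation}\label{Bbound}
\dv BF=F,\qquad\|BF\|_{L^2(\mathcal C)}\leqslant c\|F\|_{H^{-1}(\mathcal C)},\qquad\|BF\|_{H^1(\mathcal C)}\leqslant c\|F\|_{L^2(\mathcal C)}.
\end{equation}
If $F\in L^2(\mathcal C)$ vanishes for $z<0$, then so does $BF$. Moreover, for every set $\Omega$ as above, the field $b:=Bf$ satisfies
\begin{equation}\label{work}
|r|\leqslant\min\{P/18,\,c\},\quad\mbox{where }r:=\int_\Omega b\cdot e\dd x .
\end{equation}
\end{lem}
\begin{proof}
(1) Let $\Lambda:=(-\Delta_\h)^{1/2}$ and $\psi:=(-\Delta)^{-1}F$. Since $\bar F=0$, the horizontal frequencies of $F$ are bounded away from zero. Hence $\|\psi\|_{H^{j+2}(\mathcal C)}\leqslant c\|F\|_{H^j(\mathcal C)}$ for $j=-1,0$. For $F\in L^2(\mathcal C)$ we have
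\begin{equation}\label{poisson}
\Lambda\psi(\cdot,z)=\frac12\int_{\mathbb R}\exp(-|z-z'|\Lambda)F(\cdot,z')\dd z' .
\end{equation}
Let $\delta\in(0,l/4)$ be a number to be fixed below. Choose $\kappa\in C^\infty(\mathbb R;[0,1])$ with $\kappa(z)=1$ for $z\leqslant0$ and $\kappa(z)=0$ for $z\geqslant\delta$, and put
\[
BF:=-\nabla\psi+\left(\nabla_\h\Lambda^{-1}\partial_z(\kappa\psi),\ \Lambda(\kappa\psi)\right).
\]
The second field is divergence free, because $\Delta_\h\Lambda^{-1}=-\Lambda$. This proves \eqref{Bbound}. If $F=0$ for $z<0$, then \eqref{poisson} shows that $\partial_z\psi=\Lambda\psi$ for $z<0$. The two fields then cancel there.

(2) Now let $F=f$. Since $\bar b=0$ and $\int_{\mathcal C}\Delta\psi\,\partial_z\psi\dd x=0$,
\[
r=\int_{\mathcal C}f\,b\cdot e\dd x=\int_{\mathcal C}\kappa f\Lambda\psi\dd x .
\]
In particular $|r|\leqslant cV\leqslant c$. By Parseval's identity, $\exp(-s\Lambda)$ is bounded from $L^1(\mathbb T)$ to $L^2(\mathbb T)$, uniformly for $s\geqslant l/4$. Hence \eqref{fnorm}, \eqref{profile} and \eqref{poisson} give, for $0\leqslant z\leqslant\delta$,
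\[
\|\Lambda\psi(\cdot,z)\|_{L^2(\mathbb T)}\leqslant\frac12\int_0^{l/2}\sqrt{\rho(1-\rho)}\dd z'+c\int_{l/2}^\infty\rho(1-\rho)\dd z'\leqslant c\sqrt P .
\]
They also give $\int_0^\delta\|f(\cdot,z)\|_{L^2(\mathbb T)}\dd z\leqslant\sqrt{2\delta P/l}$. Therefore $|r|\leqslant c\sqrt\delta P$, with $c$ independent of $\delta$. We fix $\delta$ so small that $c\sqrt\delta\leqslant1/18$.
\end{proof}

\begin{pro}\label{pro:xi}
The field $\xi:=\zeta e-b$ has zero trace on $\Sigma$ and satisfies
\begin{equation}\label{xi}
\dv\xi=1-\chi,\qquad\|\nabla\xi\|_{L^2(\Omega)}\leqslant c\sqrt V,\qquad\int_\Omega\xi\cdot e\dd x=P-r .
\end{equation}
\end{pro}
\begin{proof}
We have $\dv\xi=1-\rho-f=1-\chi$, $\int_\Omega|\zeta'|^2\dd x=\int_0^\infty\rho(1-\rho)^2\dd z\leqslant V$, and $\|b\|_{H^1(\mathcal C)}\leqslant c\sqrt V$. The last identity follows from \eqref{profile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stokes}]
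Fix a time at which \eqref{balance} holds. By density, \eqref{balance} holds for $b\in H_0^1(\mathbb T\times(0,\infty))$ and for the Lipschitz fields $\min\{\zeta,(k-z)_+\}e$, $k\in\mathbb N$. The gradients of these fields are bounded by $1$, and $S$, $p$, $\zeta$ are integrable over $\Omega$. By dominated convergence, \eqref{balance} holds for $\zeta e$, and hence for the field $\xi$ of Proposition \ref{pro:xi}.

The pressure term vanishes, since $\dv\xi=0$ almost everywhere in $\Omega$. Thus
\[
\frac{17}{18}P\leqslant P-r=\int S:\nabla\xi\leqslant c\sqrt V\|S\| .
\]
Together with \eqref{profile}, this yields
\begin{equation}\label{static}
\|S\|^2\geqslant c\max\{P^{3/2},P^2\}.
\end{equation}
Let $N(t)$ be the right-hand side of \eqref{enineq}. It is positive, finite and locally absolutely continuous on $[0,T)$, and $P\geqslant N$. By \eqref{static}, $(N^{-1/2})'\leqslant-c/\mu$ and $(N^{-1})'\leqslant-c/\mu$ almost everywhere. Integrating these two inequalities, we obtain \eqref{life}.
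\end{proof}

\section{Energy estimates}\label{sec:energy}

From now on $(\Omega,u,p)$ is a classical solution of \eqref{NS} on $[0,T)$ with $E(0)<0$. The objects of Section \ref{sec:xi} are those associated with $\Omega(t)$.

\subsection{Preliminaries}

By the boundary conditions in \eqref{NS}, every $v\in H^1(\Omega(t);\mathbb R^d)$ with $v|_\Sigma=0$ satisfies
\begin{equation}\label{weak}
\int(a-e)\cdot v=\int p\dv v-\int S:\nabla v .
\end{equation}
Taking $v=u$ and using $P'=\int w$, we get the energy identity
\begin{equation}\label{energy}
P(t)-K(t)=|E(t)|=|E(0)|+\frac1{2\mu}\int_0^t\|S\|^2\dd s .
\end{equation}
The next lemma allows us to measure all errors by powers of the single quantity $R=R(t)$.

\begin{lem}\label{lem:basic}
We have
\begin{equation}\label{basic}
P\lesssim(1+t)^2,\qquad1+t\lesssim R,\qquad K+\int_0^t\|S\|^2\dd s\lesssim R^{2/3},\qquad\int_0^t\|S\|\dd s\lesssim R^{5/6}.
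\end{equation}
\end{lem}
\begin{proof}
By \eqref{energy}, $P\geqslant|E(0)|$ and $|P'|\leqslant\sqrt{2lK}\leqslant\sqrt{2lP}$. This gives the first two estimates. It also gives $(P^{3/2})'\leqslant cP$, so that $P\lesssim R^{2/3}$. The third estimate now follows from \eqref{energy}, and the fourth from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Estimates of the pressure and the acceleration}

\begin{lem}\label{lem:pressure}
We have $\|p\|\leqslant c(1+\|S\|+\|a\|)$.
\end{lem}
\begin{proof}
Extend $p$ by zero to $\mathcal C$, and put $\tilde p:=p-\bar p$. Taking $v=B\tilde p$ in \eqref{weak}, and noting that $\int p\tilde p=\|\tilde p\|_{L^2(\mathcal C)}^2$, we obtain
\[
\|\tilde p\|_{L^2(\mathcal C)}\leqslant c(1+\|S\|+\|a\|).
\]
It remains to bound $\bar p$. Since $p=\chi p$, the Cauchy--Schwarz inequality gives
\[
\bar p^{\,2}\leqslant\rho\,\overline{p^2}=\rho\left(\bar p^{\,2}+\overline{\tilde p^{\,2}}\right).
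\]
Hence $\bar p^{\,2}\leqslant\overline{\tilde p^{\,2}}$ wherever $\rho\leqslant1/2$. The remaining set $J:=\{z:\rho(z)>1/2\}$ has measure at most $2l$. The field $v=e\int_0^z\mathbf 1_J\bar p\dd z'$ therefore satisfies
\[
\int p\dv v=\|\bar p\|_{L^2(J)}^2,\qquad\|\nabla v\|+\|v\|_{L^\infty}\leqslant c\|\bar p\|_{L^2(J)}.
\]
Inserting it in \eqref{weak} yields $\|\bar p\|_{L^2(J)}\leqslant c(1+\|S\|+\|a\|)$.
\end{proof}

The condition \eqref{H} enters the proof only through the following lemma.

\begin{lem}\label{lem:acc}
Under the assumption \eqref{H}, we have
\begin{equation}\label{acc}
\int_0^t\left(\|a\|^2+\|p\|^2+\|\nabla u\|^2\right)\dd s\lesssim R^{1+\gamma}.
\end{equation}
\end{lem}
\begin{proof}
The acceleration vanishes on $\Sigma$, and $\nabla a=D_t\nabla u+(\nabla u)^2$. Since $\dv u=0$ and $S$ is symmetric, $(S-p\,\Id):D_t\nabla u=D_t|S|^2/(4\mu)$. Thus \eqref{weak} with $v=a$ reads
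\[
\|a\|^2+\frac1{4\mu}\ddt\|S\|^2=\ddt\int w-\int(S-p\,\Id):(\nabla u)^2 .
\]
By Lemma \ref{lem:pressure} and Young's inequality, the last integral is bounded in modulus by
\[
c(1+\|S\|+\|a\|)\|\nabla u\|_{L^4}^2\leqslant\frac12\|a\|^2+c\left(1+\|S\|^2+\|\nabla u\|_{L^4}^4\right).
\]
We integrate in time and use $|\int w|\leqslant\sqrt{2lK}$, \eqref{basic} and \eqref{H}. This proves the estimate of $a$. The estimate of $p$ follows from Lemma \ref{lem:pressure}, and that of $\nabla u$ from $\|\nabla u\|^2\leqslant c(1+\|\nabla u\|_{L^4}^4)$.
\end{proof}

\subsection{Estimate of the moving mass}

We measure the amount of liquid in motion by
\[
Q(t):=\int\omega(u),\quad\mbox{where }\omega(y):=1-\exp(-|y|^2)\mbox{ for }y\in\mathbb R^d .
\]
The trivial bound is $\int_0^tQ\dd s\lesssim R$. The point of the next lemma is that it gains a power.

\begin{lem}\label{lem:moving}
Under the assumption \eqref{H}, we have
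\begin{equation}\label{moving}
\int_0^tQ\dd s\lesssim R^{5/6+\gamma/2}.
\end{equation}
\end{lem}
\begin{proof}
For $y=(y_\h,y_d)\in\mathbb R^d$, let
\[
\Phi(y):=y_d-\exp(-|y_\h|^2)\int_0^{y_d}\exp(-s^2)\dd s .
\]
Then $\partial_d\Phi=\omega$, $|\Phi(y)|\leqslant|y_d|$ and $\nabla\Phi(0)=0$, and the Hessian $\nabla^2\Phi$ is bounded. The field $v:=(\nabla\Phi)(u)$ vanishes on $\Sigma$, and $|\nabla v|\leqslant c|\nabla u|$. Since the Hessian is symmetric, the divergence of $v$ involves only the viscous stress:
\[
\dv v=(\nabla^2\Phi)(u):\nabla u=\frac1{2\mu}(\nabla^2\Phi)(u):S .
\]
We also have $\int a\cdot v=\ddt\int\Phi(u)$ and $\int e\cdot v=Q$. Hence \eqref{weak} gives
\[
Q\leqslant\ddt\int\Phi(u)+C\|S\|\left(\|p\|+\|\nabla u\|\right).
\]
Integrating, and using \eqref{basic} and \eqref{acc}, we get $\int_0^tQ\dd s\lesssim R^{1/3}+R^{1/3}R^{(1+\gamma)/2}$.
\end{proof}

\section{Virial inequality}\label{sec:virial}

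\subsection{The basic inequality}

Extend $u$ by zero outside $\Omega(t)$. Then $\chi_t+\dv(\chi u)=0$ in $\mathcal C\times(0,T)$ in the sense of distributions, and $\chi$, $\chi u$ are continuous in time with values in $L^2(\mathcal C)$. By \eqref{Bbound}, $b\in C^0([0,T),H^1(\mathcal C))\cap C^1([0,T),L^2(\mathcal C))$, and
\begin{equation}\label{bt}
\|b\|_{L^6(\mathcal C)}+\|b\|_{H^1(\mathcal C)}\leqslant c,\qquad\|b_t\|_{L^2(\mathcal C)}\leqslant c\|u\| .
\end{equation}
Let $j:=\overline{\chi w}$ be the downward mass flux. Then $\rho_t+\partial_zj=0$ on $\mathbb R$, and both $\rho$ and $j$ vanish for $z<0$. Hence
\begin{equation}\label{zetat}
\zeta_t=j,\qquad\partial_z\zeta=1-\rho .
\end{equation}
Thus the transport formula of Lemma \ref{lem:transport} applies to $b$, $\zeta$ and $\zeta^2$. We define
\[
W(t):=\frac12\int\zeta^2=\frac12\int_0^\infty\rho\zeta^2\dd z,\qquad M(t):=\int_{\{\rho>0\}}\frac{j^2}{\rho}\dd z .
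\]
The number $\sqrt{2W}$ is the quadratic transport distance from $\rho$ to $\mathbf 1_{(0,l)}$. Note that $W>0$, because $\int\zeta=P>0$.

\begin{pro}\label{pro:virial}
We have
\begin{equation}\label{CS}
(W')^2\leqslant2WM,\qquad M\leqslant2K\leqslant2P,\qquad W\lesssim(1+t)^4,
\end{equation}
and
\begin{equation}\label{virial}
W'(t)\geqslant\int_0^t(M+P-r)\dd s+\int_0^t\!\!\int a\cdot b\dd s-CR^{5/6}.
\end{equation}
\end{pro}
\begin{proof}
By \eqref{zetat} and Lemma \ref{lem:transport},
\[
W'=\int\zeta\left(j+(1-\rho)w\right)=\int_0^\infty\zeta\left(\rho j+(1-\rho)j\right)\dd z=\int_0^\infty\zeta j\dd z=\int\zeta w .
\]
The first estimate in \eqref{CS} follows by the Cauchy--Schwarz inequality, and the second follows from $j^2\leqslant\rho\,\overline{\chi w^2}$. Together they give
\begin{equation}\label{sqrtW}
\left|(\sqrt{2W})'\right|\leqslant\|u\|,
\end{equation}
which yields the third estimate by \eqref{basic}.

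Differentiating once more and using $j^2\leqslant\rho\,\overline{\chi w^2}$ again, we find
\[
W''=\int\zeta\,a\cdot e+\int_0^\infty\left(j^2+(1-\rho)\overline{\chi w^2}\right)\dd z\geqslant\int\zeta\,a\cdot e+M .
\]
On the other hand, \eqref{weak} with $v=\xi$ and \eqref{xi} give
\[
\int\zeta\,a\cdot e=P-r+\int a\cdot b-\int S:\nabla\xi\geqslant P-r+\int a\cdot b-c\|S\| .
\]
We combine the two inequalities, integrate in time and use \eqref{basic}. This proves \eqref{virial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
Let $Y(t):=\int_0^t\|u\|_{L^4}^2\dd s$. By Lemma \ref{lem:transport} and \eqref{bt},
\[
\int a\cdot b=\ddt\int u\cdot b-\int u\cdot(b_t+u\cdot\nabla b)\geqslant\ddt\int u\cdot b-c\|u\|_{L^4}^2,
\]
and $|\int u\cdot b|\leqslant c\|u\|\lesssim R^{1/3}$. Hence \eqref{work} and \eqref{virial} give $W'\geqslant\frac{17}{18}R-CR^{5/6}-cY$. Since $1+t\lesssim R$, we have $W'\geqslant R/2-cY$ for $t\geqslant C$. We integrate this over $(t,2t)$ and use \eqref{sqrtW}:
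\[
\frac t2R(t)-ctY(2t)\leqslant W(2t)\leqslant2W(0)+\left(\int_0^{2t}\|u\|\dd s\right)^2\leqslant2W(0)+ctY(2t).
\]
After enlarging $C$, we conclude that $R(t)\leqslant cY(2t)$ for $t\geqslant C$. This proves \eqref{speed}, since $P\geqslant|E(0)|$.
\end{proof}

\subsection{Estimate of the inertial error}

\begin{lem}\label{lem:inertia}
Under the assumption \eqref{H}, we have
\begin{equation}\label{inertia}
\left|\int_0^t\!\!\int a\cdot b\dd s\right|\lesssim R^\theta,\quad\mbox{where }\theta:=\frac{17}{18}+\frac{2\gamma}3<1 .
\end{equation}
\end{lem}
\begin{proof}
Let $m(y):=y\exp(-|y|^2)$ for $y\in\mathbb R^d$, and let $m'$ be its Jacobian matrix. Then
\begin{equation}\label{m}
(1+|y|^2)|m(y)|^2+|\Id-m'(y)|\leqslant c\,\omega(y).
\end{equation}
We split $a=D_t(m(u))+(\Id-m'(u))a$. By Lemma \ref{lem:transport},
\[
\int a\cdot b=\ddt\int m(u)\cdot b-\int m(u)\cdot(b_t+u\cdot\nabla b)+\int(\Id-m'(u))a\cdot b=:I_1+I_2+I_3 .
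\]
The time integral of $I_1$ is bounded by a constant. By \eqref{bt} and \eqref{m}, $|I_2|\leqslant cQ^{1/2}(1+\|u\|)$. Since $\int_0^t(1+\|u\|^2)\dd s\lesssim R$, the estimate \eqref{moving} gives
\[
\int_0^t|I_2|\dd s\lesssim R^{5/12+\gamma/4}R^{1/2}\leqslant R^\theta .
\]
Since $\omega^3\leqslant\omega$, we have $|I_3|\leqslant c\|a\|\,\|\omega(u)\|_{L^3}\|b\|_{L^6}\leqslant c\|a\|Q^{1/3}$. H\"older's inequality, \eqref{basic}, \eqref{acc} and \eqref{moving} then give
\[
\int_0^t|I_3|\dd s\lesssim R^{(1+\gamma)/2}\,R^{5/18+\gamma/6}\,t^{1/6}\lesssim R^\theta .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:fall}}\label{sec:proof}

\subsection{Quadratic growth}

Let $G(t):=1+\int_0^t(M+P)\dd s$, so that $G\geqslant R\gtrsim1+t$. By \eqref{CS}, \eqref{virial} and \eqref{inertia},
\begin{equation}\label{ode}
W'\geqslant G-\int_0^t|r|\dd s-CG^\theta,\qquad G'\geqslant\frac32M\geqslant\frac34\,\frac{(W')^2}{W}.
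\end{equation}
We use the two bounds for $r$ in \eqref{work} one after the other. The times $t_1$ and $t_2$ below are constants of the same kind as $C$.

(1) Since $|r|\leqslant P/18$, there is $t_1$ such that $W'\geqslant\frac89G$ for $t_1\leqslant t<T$. Then \eqref{ode} gives $G'/G\geqslant\frac23W'/W$, so $GW^{-2/3}$ is non-decreasing on $[t_1,T)$. As $G(t_1)\geqslant1$ and $W(t_1)\lesssim1$, we obtain $W'\gtrsim G\gtrsim W^{2/3}$. Hence $W\gtrsim(t-t_1)^3$ and $G\gtrsim(t-t_1)^2$ on this interval. Consequently $t\lesssim G^{1/2}$ on all of $[0,T)$.

(2) Since $|r|\leqslant c$, it follows that $\int_0^t|r|\dd s\lesssim G^{1/2}$. Thus $W'\geqslant G(1-C_1G^{\theta-1})$ for some constant $C_1$. Choose $t_2$ such that $C_1G^{\theta-1}\leqslant1/2$ for $t_2\leqslant t<T$. On this interval \eqref{ode} gives
\[
\frac34\,\frac{W'}{W}\leqslant\frac{G'}{W'}\leqslant\frac{G'}{G}+2C_1G^{\theta-2}G' .
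\]
The integral of the last term is at most $2C_1/(1-\theta)$. Since $G(t_2)\geqslant1$ and $W(t_2)\lesssim1$, we conclude that $W^{3/4}\lesssim G\leqslant2W'$. Therefore $W\gtrsim(t-t_2)^4$, and by \eqref{CS}
\[
K\geqslant\frac{(W')^2}{4W}\gtrsim W^{1/2}\gtrsim(t-t_2)^2\quad\mbox{for }t_2\leqslant t<T .
\]
Since $P\geqslant K+|E(0)|$, we have $P\gtrsim(1+t)^2$ on all of $[0,T)$. Together with \eqref{basic} and $P\leqslant lh$, this proves \eqref{quad}.

\subsection{Free fall}

Now let $T=\infty$. For $t\geqslant1$ we put $\tau:=\ln t$ and define, on $\Omega(0)$,
\[
\sigma:=\frac{2X(\cdot,t)\cdot e}{t^2}>0,\qquad\nu:=\frac{w(X(\cdot,t),t)}{t}-\sigma .
\]
We write $\langle\cdot\rangle$ for the integral over $\Omega(0)$. Since $X$ preserves volume and $\|u\|\lesssim1+t$, both $\sigma$ and $\nu$ are bounded in $L^2(\Omega(0))$. A direct computation gives
\begin{equation}\label{sim}
\partial_\tau\sigma=2\nu,\qquad\partial_\tau\nu=a(X,t)\cdot e-\sigma-3\nu .
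\end{equation}

Let $\varepsilon(\tau):=t^{-2}(\|S\|+\|p\|)$. By \eqref{acc} and $R\lesssim t^3$, we have $\int_0^t(\|S\|+\|p\|)\dd s\lesssim t^{2+3\gamma/2}$. Summing over dyadic intervals, we get
\begin{equation}\label{eps}
\int_0^\infty\varepsilon\dd\tau=\int_1^\infty t^{-3}(\|S\|+\|p\|)\dd t<\infty .
\end{equation}

Let $\varphi\in C^1([0,\infty))$ satisfy $\varphi(0)=0$ and have a bounded derivative, and put $\Psi(\sigma):=\int_0^\sigma\varphi(s)\dd s$. Taking $v=\varphi(2z/t^2)e$ in \eqref{weak}, we find $\langle(a(X,t)\cdot e-1)\varphi(\sigma)\rangle=O(\varepsilon)$. By \eqref{sim}, this is the same as
\begin{equation}\label{moment}
\frac{\mathrm d}{\mathrm d\tau}\left\langle\nu\varphi(\sigma)+\frac32\Psi(\sigma)\right\rangle=\left\langle(1-\sigma)\varphi(\sigma)+2\nu^2\varphi'(\sigma)\right\rangle+O(\varepsilon).
\end{equation}
The quantity being differentiated is bounded, since $|\varphi(\sigma)|\lesssim\sigma$. We make two choices of $\varphi$.

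(1) Let $\varphi(\sigma)=\sigma$. By \eqref{energy},
\[
\langle\sigma\rangle\geqslant\frac{2P}{t^2}=\frac{2K+2|E|}{t^2}\geqslant\langle(\nu+\sigma)^2\rangle+\frac{2|E|}{t^2}.
\]
We insert this in \eqref{moment} and use $2\nu\sigma=\partial_\tau(\sigma^2)/2$. The result is
\[
\frac{\mathrm d}{\mathrm d\tau}\left\langle\nu\sigma+\frac{\sigma^2}4\right\rangle\geqslant3\langle\nu^2\rangle+\frac{2|E|}{t^2}-C\varepsilon .
\]
By \eqref{eps}, the bounded quantity $\langle\nu\sigma+\sigma^2/4\rangle$ has a limit as $\tau\to\infty$, and
\begin{equation}\label{nu}
\int_0^\infty\langle\nu^2\rangle\dd\tau+\int_1^\infty\frac{|E(t)|}{t^3}\dd t<\infty .
\end{equation}
Since $|E|$ is non-decreasing, it follows that $E(t)=o(t^2)$.

(2) Let $\varphi(\sigma)=\sigma(1-\sigma)/(1+\sigma)$. Then \eqref{eps}, \eqref{moment} and \eqref{nu} yield
\[
\int_0^\infty\langle U(\sigma)\rangle\dd\tau<\infty,\quad\mbox{where }U(\sigma):=\frac{\sigma(1-\sigma)^2}{1+\sigma}.
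\]
By Fubini's theorem, $\int_0^\infty(|\partial_\tau\sigma|^2+U(\sigma))\dd\tau<\infty$ for almost every particle. By Lemma \ref{lem:well}, $\sigma$ converges almost everywhere to the indicator function of a set $\mathcal F$.

Since $\sigma$ is bounded in $L^2(\Omega(0))$, it also converges in $L^1(\Omega(0))$. Hence $2P/t^2\to|\mathcal F|$, and $|\mathcal F|>0$ by \eqref{quad}. As $K=P+E$ and $E=o(t^2)$, we obtain \eqref{fall3}.

(3) By \eqref{fall3}, $\|u\|=(|\mathcal F|^{1/2}+o(1))t$. Integrating in time, we get $\limsup_{\tau\to\infty}\langle\sigma^2\rangle\leqslant|\mathcal F|$. Together with the convergence almost everywhere, this gives convergence in $L^2(\Omega(0))$ and proves \eqref{fall1}.

It now follows from step (1) that $\langle\nu\sigma\rangle$ has a limit. This limit is zero by \eqref{nu}. Therefore
\[
\left\langle\left|\frac{u(X,t)}t-\sigma e\right|^2\right\rangle=\frac{2K}{t^2}-2\langle\nu\sigma\rangle-\langle\sigma^2\rangle\to0 ,
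\]
which proves \eqref{fall2}. The proof of Theorem \ref{thm:fall} is complete.\hfill$\Box$

\section{Appendix}

We record two elementary tools that were used above.

\begin{lem}[Transport formula]\label{lem:transport}
Consider a classical solution on $[0,T)$. Let $\phi$ be smooth up to the boundary of the moving domain, and let $v\in C^0([0,T),H^1_{\mathrm{loc}}(\mathcal C))\cap C^1([0,T),L^2_{\mathrm{loc}}(\mathcal C))$. Then $\int\phi v$ is of class $C^1$ in time, and
\[
\ddt\int\phi v=\int vD_t\phi+\int\phi\,(v_t+u\cdot\nabla v).
\]
\end{lem}
\begin{proof}
For $v$ of class $C^1$ this is Reynolds' formula, since $\dv u=0$. In general we mollify $v$ in $x$ and pass to the limit in the time-integrated identity. The right-hand side is continuous in time.
\end{proof}

\begin{lem}\label{lem:well}
Let $U(\sigma)=\sigma(1-\sigma)^2/(1+\sigma)$. If $\sigma\in C^1([0,\infty))$ is nonnegative and $\int_0^\infty(|\sigma'|^2+U(\sigma))\dd\tau<\infty$, then $\sigma(\tau)$ tends to $0$ or to $1$ as $\tau\to\infty$.
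\end{lem}
\begin{proof}
We use the device of Modica--Mortola \cite{MM}. The function $F(\sigma):=\int_0^\sigma\sqrt{U(s)}\dd s$ is a homeomorphism of $[0,\infty)$, and $2|(F\circ\sigma)'|\leqslant|\sigma'|^2+U(\sigma)$. Hence $F\circ\sigma$ has a finite limit, and so does $\sigma$. This limit is a zero of $U$, because $U\circ\sigma$ is integrable.
\end{proof}

\end{document}
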